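\documentclass[11pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\E}{{\textstyle\bigwedge}}

\title{A Short Proof of Lindell's Theorem on the Homology of the Torelli Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lindell found a large family of symplectic representations in the image of the map that the Johnson homomorphism induces on the rational homology of the Torelli group.

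We give a short proof of his theorem, in the same range of genera. Contraction of adjacent tensor factors is an associative product whose unit is the symplectic form, and this reduces the evaluation of the relevant abelian cycles to one formal identity. The proof gives somewhat larger representations, and shows that their direct sum also occurs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Torelli group and the Johnson homomorphism}
Write $S_g^1$ for a compact, connected, oriented surface of genus $g$ with one boundary component. Put $H_\Z=H_1(S_g^1,\Z)$ and $H=H_\Z\otimes\Q$, and denote the intersection pairing by $u\cdot v$. The \textit{Torelli group} $\I_g^1$ consists of the mapping classes of $S_g^1$ that induce the identity on $H$. Johnson \cite{Johnson} constructed a homomorphism $\tau:\I_g^1\to\E^3H_\Z$, and on rational homology it gives $\Sp(H_\Z)$-equivariant maps
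$$\psi_n:H_n(\I_g^1)\to\E^n\big(\E^3H\big).$$
The group $\Sp(H_\Z)$ is Zariski dense in $\Sp(H)$ \cite{Borel}, so $\im(\psi_n)$ is an $\Sp(H)$-subrepresentation. We are concerned with lower bounds on it.

\begin{remark}
For closed surfaces, degrees two and three were studied by Hain \cite{Hain} and Sakasai \cite{Sakasai}. For $g\ge 4n+4$ the whole of $H^n(\I_g^1,\Q)$ is now known, by Gaifullin's finiteness and algebraicity theorems \cite{Gaifullin} combined with work of Kupers and Randal-Williams \cite{KRW}. Those results are much deeper than anything used here, and their range does not reach the genus bounds below, which are at most $3n$.
\end{remark}

\subsection{Representations of symplectic groups}
Algebraic representations of $\Sp(H)$ are semisimple, and the irreducible ones $V_\nu$ are labelled by partitions $\nu$ with at most $g$ parts \cite[Chapter 17]{FH}. We call $|\nu|$ the \textit{weight} of $V_\nu$.

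Let $\lambda=(\lambda_1,\ldots,\lambda_k)$ and $\mu=(\mu_1,\ldots,\mu_l)$ be partitions into positive parts, either of which may be empty, and put $n=|\lambda|+|\mu|$. Let $k_r$ and $l_r$ count the parts equal to $r$ in $\lambda$ and in $\mu$. Define
$$W_{\lambda,\mu}=\bigotimes_{r\ge1}\mathbb{S}^{k_r}\big(\E^{r+2}H\big)\otimes\mathbb{S}^{l_r}\big(\E^{r}H\big).$$
Here $\mathbb{S}^j$ is the graded symmetric power, with $H$ in degree one: it is the symmetric power for even $r$ and the exterior power for odd $r$. The representation $W_{\lambda,\mu}$ is a quotient of $H^{\otimes(n+2k)}$. We write $W_{\lambda,\mu}^\tp$ for the sum of its irreducible subrepresentations of weight $n+2k$.

\subsection{Results}
We begin with a special case, which is \cite[Theorem 1.3]{Lindell}.

\begin{theorem}[Lindell]\label{thm1}
If $n\ge1$ and $g\ge3n$, then each irreducible subrepresentation of weight $3n$ in $\E^n(\E^3H)$ is contained in $\im(\psi_n)$.
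\end{theorem}

The purpose of this paper is to give a simple proof of the general statement.

\begin{theorem}\label{thm2}
Let $\lambda$ and $\mu$ have $k$ and $l$ parts, with $|\lambda|+|\mu|=n\ge1$. If $g\ge n+2k+l$, then $\im(\psi_n)$ has a subrepresentation isomorphic to $W_{\lambda,\mu}^\tp$.
\end{theorem}

Lindell's main theorem \cite[Theorem 1.5]{Lindell} makes this assertion, with the same bound on $g$, for the irreducibles of weight $n+2k$ in
$$\bigotimes_{d\ge1}\mathbb{S}^{k_{d-2}+l_d}(V_{1^d}),\qquad\text{where }k_{-1}=k_0=0.$$
Projecting $\E^dH$ onto $V_{1^d}$ and multiplying graded symmetric powers exhibits this representation as a quotient of $W_{\lambda,\mu}$. So Theorem \ref{thm2} contains his theorem, multiplicities included. The version with a marked point follows, because $\tau$ factors through the pointed Torelli group. His separate result on the limitations of abelian cycles \cite[Theorem 1.11]{Lindell} is not treated here.

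\begin{remark}
The outline of the proof is Lindell's, and builds on Church and Farb \cite{CF}: place nested bounding pairs on disjoint subsurfaces, contract the image of the resulting abelian cycle, and show that the outcome generates. We simplify it in three places.
\begin{enumerate}
\item The computational core of \cite{Lindell} is its Lemma 4.4. There one returns to the exterior algebra after each contraction, which leads to an induction over subfamilies of bounding pairs with coefficients that have to be computed. We stay in the tensor algebra, where contraction is associative and has the symplectic form as its unit. A bounding pair then simply inserts its homology class into a tensor (Lemma \ref{key}), and there are no coefficients to compute.
\item We start a nest with an element whose Johnson image is $a_3\wedge a_2\wedge a_1$. The contracted cycle is then already the desired generator, and needs no correction by an element of the group algebra.
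\item An eigenvalue argument replaces Schur--Weyl duality and Young symmetrizers.
\end{enumerate}
\end{remark}

A few more lines show that all these representations occur together.

\begin{theorem}\label{thm3}
For $n\ge1$, the image of $\psi_n$ has a subrepresentation isomorphic to $\bigoplus W_{\lambda,\mu}^\tp$, where the sum is over all pairs with $|\lambda|+|\mu|=n$ and $n+2k+l\le g$.
\end{theorem}

\begin{remark}
Katada proved an analogue of Theorem \ref{thm3} for the IA-automorphism groups of free groups \cite[Theorem 6.1]{Katada}. In \cite[Section 13]{Katada} she stated the expectation that her argument could be adapted to give the direct sum of Lindell's representations.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:rep} contains the one fact we need about representations. In Section \ref{sec:cycles} we construct the cycles and deduce Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:main} and \ref{sec:sum}.

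\section{Top weight subrepresentations}\label{sec:rep}

Let $a_1,b_1,\ldots,a_g,b_g$ be a symplectic basis of $H$, with $a_i\cdot b_i=1$, and let $L$ be the span of the $a_i$. The following is a form of \cite[Corollary 2.2]{Lindell}, with a direct proof.

\begin{lemma}\label{gen}
Let $p:H^{\otimes N}\to W$ be an $\Sp(H)$-equivariant surjection, and let $c_1,\ldots,c_N\in L$ be linearly independent. Then the subrepresentation generated by $p(c_1\otimes\cdots\otimes c_N)$ contains every irreducible subrepresentation of $W$ of weight $N$.
\end{lemma}

\begin{proof}
The subgroup $\mathrm{GL}(L)\subset\Sp(H)$ acts transitively on the linearly independent $N$-tuples in $L$, and these are Zariski dense in $L^N$. Hence the subrepresentation contains $p(L^{\otimes N})$. This space is the $2^N$-eigenspace in $W$ of the diagonal symplectic map $a_i\mapsto2a_i$, $b_i\mapsto b_i/2$. That map multiplies a highest weight vector of $V_\nu$ by $2^{|\nu|}$, so $p(L^{\otimes N})$ contains a nonzero vector of every irreducible subrepresentation of weight $N$.
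\end{proof}

\section{Bounding pair maps and abelian cycles}\label{sec:cycles}

\subsection{Bounding pair maps}
For a symplectic subspace $U\subset H$, put $\omega_U=\sum u_i\wedge v_i$, where $u_i,v_i$ is a symplectic basis of $U$. The homomorphism $\tau$ is natural under inclusions $S_h^1\subset S_g^1$, and we use two further facts about it.

\begin{proposition}[{Johnson \cite[Theorem 1 and Lemma 4B]{Johnson}}]\label{johnson}
For $g\ge3$, the map $\tau:\I_g^1\to\E^3H_\Z$ is onto. For any $g$, if two disjoint nonseparating curves $\alpha,\beta$ and the boundary of a subsurface $S_h^1\subset S_g^1$ together bound a pair of pants outside $S_h^1$, then the \textit{bounding pair map} $T_\alpha T_\beta^{-1}$ lies in $\I_g^1$, and
$$\tau(T_\alpha T_\beta^{-1})=\pm[\alpha]\wedge\omega_U,\qquad U=H_1(S_h^1,\Q).$$
Here $T_\alpha$ and $T_\beta$ denote Dehn twists.
\end{proposition}

Take a chain of surfaces $S_1^1\subset S_2^1\subset\cdots$, each in the interior of the next. Let $a_j,b_j$ be the classes of the standard curves on the $j$th handle, and put $U_j=H_1(S_j^1,\Q)$. Proposition \ref{johnson} provides Torelli elements $e$ and $f_2,f_3,\ldots$ such that
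\begin{align*}
\tau(e)&=a_3\wedge a_2\wedge a_1,&& e\text{ is supported in }S_3^1,\\
\tau(f_j)&=a_j\wedge\omega_{U_{j-1}},&& f_j\text{ is supported in }S_j^1\setminus S_{j-1}^1.
\end{align*}
For $f_j$, the two curves are the standard curve of class $a_j$ and its band sum with $\partial S_{j-1}^1$, in the order that gives the stated sign.

\subsection{Abelian cycles}
Commuting elements $h_1,\ldots,h_n\in\I_g^1$ define a homomorphism $\Z^n\to\I_g^1$. The \textit{abelian cycle} $A(h_1,\ldots,h_n)\in H_n(\I_g^1)$ is the image of the fundamental class of $\Z^n$. The homology of a free abelian group is naturally its exterior algebra, so
\begin{equation}\label{ab}
\psi_n(A(h_1,\ldots,h_n))=\tau(h_1)\wedge\cdots\wedge\tau(h_n).
\end{equation}
Elements with disjoint supports commute, so for $r\ge1$ we have cycles
$$\theta_r=A(f_{r+2},\ldots,f_4,e)\in H_r(\I_{r+2}^1),\qquad \rho_r=A(f_{r+1},\ldots,f_2)\in H_r(\I_{r+1}^1),$$
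where $\theta_1=A(e)$. The cycles $\rho_r$ also appear in \cite{Lindell}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Put a copy of $e$ on each of $n$ disjoint subsurfaces $S_3^1\subset S_g^1$. By \eqref{ab}, for a suitable symplectic basis, $\im(\psi_n)$ contains $(a_3\wedge a_2\wedge a_1)\wedge\cdots\wedge(a_{3n}\wedge a_{3n-1}\wedge a_{3n-2})$. Apply Lemma \ref{gen} to the projection $H^{\otimes3n}\to\E^n(\E^3H)$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:main}

We will map $\E^n(\E^3H)$ to $W_{\lambda,\mu}$ in such a way that the image of one abelian cycle becomes a tensor of the kind in Lemma \ref{gen}.

\subsection{A product of tensors}
We regard $\E^dH$ as the space of alternating tensors in $H^{\otimes d}$, through $u_1\wedge\cdots\wedge u_d=\sum_{\sigma\in\Sigma_d}\sgn(\sigma)\,u_{\sigma(1)}\otimes\cdots\otimes u_{\sigma(d)}$. On $\bigoplus_{d\ge2}H^{\otimes d}$ define an $\Sp(H)$-equivariant product by
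$$(y\otimes u)*(v\otimes y')=(v\cdot u)\,y\otimes y'\qquad(u,v\in H).$$
It is associative, since the two contractions in a triple product involve different tensor factors. If $U$ has symplectic basis $u_i,v_i$, then each $v\in U$ equals $\sum_i\big((v\cdot v_i)u_i-(v\cdot u_i)v_i\big)$. This says that \textit{$\omega_U$ is a two-sided unit for the tensors over $U$}.

Define equivariant maps $\Phi_r:\E^r(\E^3H)\to H^{\otimes(r+2)}$ by
$$\Phi_r(x_1\wedge\cdots\wedge x_r)=\sum_{\sigma\in\Sigma_r}\sgn(\sigma)\,x_{\sigma(1)}*\cdots*x_{\sigma(r)}.$$

\begin{lemma}\label{key}
Let $U\subset H$ be a symplectic subspace, let $a\in U^\perp$, and put $x_0=a\wedge\omega_U$. Let $r\ge1$ and $x_1,\ldots,x_r\in\E^3U$, and suppose that the tensor $y=\Phi_r(x_1\wedge\cdots\wedge x_r)$ is alternating. Then
$$\Phi_{r+1}(x_0\wedge x_1\wedge\cdots\wedge x_r)=a\wedge y.$$
\end{lemma}

We prove this at the end of the section. It evaluates both families of cycles.

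\begin{example}\label{ex}
The map $\Phi_1$ is the identity on $\E^3H$. Starting from $\tau(e)$ or from $\tau(f_2)$ and applying the lemma $r-1$ times, we get
$$\Phi_r\psi_r(\theta_r)=a_{r+2}\wedge\cdots\wedge a_1,\qquad \Phi_r\psi_r(\rho_r)=a_{r+1}\wedge\cdots\wedge a_2\wedge a_1\wedge b_1.$$
The contraction $C(u\otimes v\otimes y)=(u\cdot v)\,y$ sends the first tensor to $0$ and the second to $2\,a_{r+1}\wedge\cdots\wedge a_2$.
\end{example}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm2}, given Lemma \ref{key}]
Put $m=k+l$, $N=n+2k$ and $(r_1,\ldots,r_m)=(\lambda_1,\ldots,\lambda_k,\mu_1,\ldots,\mu_l)$. Divide $\{1,\ldots,n\}$ into consecutive intervals $J_1,\ldots,J_m$ of lengths $r_1,\ldots,r_m$.

\textit{The cycle.} The cycles $\theta_{\lambda_1},\ldots,\theta_{\lambda_k},\rho_{\mu_1},\ldots,\rho_{\mu_l}$ live on surfaces of total genus $n+2k+l\le g$. Embed these surfaces disjointly in $S_g^1$, and extend their symplectic bases to one of $H$. The $n$ mapping classes defining the cycles then commute. Let $x_1,\ldots,x_n$ be their images under $\tau$, in order, so that $J_s$ indexes those from the $s$th surface. By \eqref{ab},
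$$z_{\lambda,\mu}:=x_1\wedge\cdots\wedge x_n\in\im(\psi_n).$$
Put $y_s=\Phi_{r_s}(\bigwedge_{j\in J_s}x_j)$. These are the tensors found in Example \ref{ex}, each written in the basis of its own surface.

\textit{The map.} Let $p$ be the natural surjection from $H^{\otimes N}=\bigotimes_{s=1}^kH^{\otimes(\lambda_s+2)}\otimes\bigotimes_{s=1}^lH^{\otimes\mu_s}$ to $W_{\lambda,\mu}$. For $w_s\in H^{\otimes(r_s+2)}$ write
$$[w_1,\ldots,w_m]=p(w_1\otimes\cdots\otimes w_k\otimes Cw_{k+1}\otimes\cdots\otimes Cw_m).$$
Define an equivariant map $F_{\lambda,\mu}:\E^n(\E^3H)\to W_{\lambda,\mu}$ by
$$F_{\lambda,\mu}(\xi_1\wedge\cdots\wedge\xi_n)=\sum_{\sigma\in\Sigma_n}\sgn(\sigma)\Big[\prod_{j\in J_1}\xi_{\sigma(j)},\ \ldots,\ \prod_{j\in J_m}\xi_{\sigma(j)}\Big],$$
where the products are $*$-products, taken in increasing order of $j$.

\textit{The value.} Disjoint subsurfaces have orthogonal homology, so $x_i*x_j=0$ when $i$ and $j$ lie in different intervals. Thus $\sigma$ contributes to $F_{\lambda,\mu}(z_{\lambda,\mu})$ only if it maps each $J_s$ into a single interval $J_{\pi(s)}$. As $\sigma$ is onto, $\pi$ is then a permutation and $r_{\pi(s)}=r_s$. Summing first over the $\sigma$ with a given $\pi$, we obtain
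\begin{equation}\label{value}
F_{\lambda,\mu}(z_{\lambda,\mu})=\sum_\pi\sgn(\sigma_\pi)\,[y_{\pi(1)},\ldots,y_{\pi(m)}],
\end{equation}
where $\sigma_\pi$ maps each $J_s$ increasingly onto $J_{\pi(s)}$.

Since $Cy_s=0$ for $s\le k$, a term vanishes unless $\pi$ preserves $\{k+1,\ldots,m\}$. The remaining $\pi$ form the group generated by the exchanges of two equal parts of $\lambda$ or of two equal parts of $\mu$. Exchanging two parts equal to $r$ multiplies $\sgn(\sigma_\pi)$ by $(-1)^r$. By the definition of $\mathbb{S}$, it also multiplies the bracket by $(-1)^r$. So all remaining terms equal $[y_1,\ldots,y_m]$.

By Example \ref{ex}, $F_{\lambda,\mu}(z_{\lambda,\mu})$ is therefore a nonzero multiple of $p(c_1\otimes\cdots\otimes c_N)$, where $c_1,\ldots,c_N$ are distinct vectors among $a_1,\ldots,a_g$. Lemma \ref{gen} gives $F_{\lambda,\mu}(\im(\psi_n))\supseteq W_{\lambda,\mu}^\tp$, and the theorem follows by semisimplicity.
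\end{proof}

\subsection{Proof of Lemma \ref{key}}

\begin{proof}
Let $I_q$ be the operator that inserts $a$ after the first $q$ factors of a tensor. For an alternating tensor $y$ of degree $d$ we have $a\wedge y=\sum_{q=0}^d(-1)^qI_qy$. In particular,
$$x_0=I_0\omega_U-I_1\omega_U+I_2\omega_U.$$
Let $w=x_1*\cdots*x_r$, and substitute these three tensors for $x_0$ in $x_1*\cdots*x_i*x_0*x_{i+1}*\cdots*x_r$, where $0\le i\le r$. Since $\omega_U$ is a unit, $I_1\omega_U$ gives $I_{i+1}w$. Since $a$ is orthogonal to $U$, the tensor $I_0\omega_U=a\otimes\omega_U$ gives zero unless $i=0$, when it gives $I_0w$. Likewise $I_2\omega_U=\omega_U\otimes a$ gives zero unless $i=r$, when it gives $I_{r+2}w$. Hence
$$\sum_{i=0}^r(-1)^i\,x_1*\cdots*x_i*x_0*x_{i+1}*\cdots*x_r=\sum_{q=0}^{r+2}(-1)^qI_qw.$$
Now take the signed sum over all orderings of $x_1,\ldots,x_r$. The left side becomes $\Phi_{r+1}(x_0\wedge\cdots\wedge x_r)$, and the right side becomes $\sum_q(-1)^qI_qy=a\wedge y$.
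\end{proof}

\begin{remark}
Lemma \ref{key} is an algebraic counterpart of the formula of Church and Farb \cite[Section 3]{CF} for the higher Johnson invariants of a product with a bounding pair map, which they prove using parametrized Abel--Jacobi maps. Salter \cite{Salter} identified those invariants with twisted Miller--Morita--Mumford classes, whose relation to contractions of $\tau$ goes back to Kawazumi and Morita \cite{KM}. Unsymmetrized iterated contractions like $\Phi_r$ occur in Kawazumi's classes $h_p$ for automorphism groups of free groups \cite{Kawazumi}, and related maps are used in \cite{Katada}. The proof above uses none of these results.
\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{sec:sum}

\begin{proof}
Different values of $k$ give different weights $n+2k$, so it is enough to treat the pairs with one fixed $k$. Let $(\lambda,\mu)$ and $(\lambda',\mu')$ be two of them, where $\mu$ has $l$ parts and $\mu'$ has $l'\le l$ parts. Suppose that $F_{\lambda',\mu'}(z_{\lambda,\mu})\ne0$. A contributing permutation maps each of the $k+l'$ intervals of $(\lambda',\mu')$ into one of the $k+l$ intervals of $(\lambda,\mu)$. As it is onto, $l'=l$ and the intervals are matched bijectively, with equal lengths. Grouping the terms as in \eqref{value} and using $Cy_s=0$ for $s\le k$, we see that some such matching takes the parts of $\mu'$ to those of $\mu$. Hence $(\lambda',\mu')=(\lambda,\mu)$.

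Let $F:\im(\psi_n)\to\bigoplus W_{\lambda,\mu}^\tp$ have as components the maps $F_{\lambda,\mu}$ followed by projection to top weight. Modulo the summands with $l'>l$, the vector $F(z_{\lambda,\mu})$ lies in $W_{\lambda,\mu}^\tp$ by the previous paragraph, and generates it by Section \ref{sec:main}. Downward induction on $l$ shows that $F$ is onto, and semisimplicity finishes the proof.
\end{proof}

\begin{remark}
For $n=3$ and $g\ge16$, the sum in Theorem \ref{thm3} accounts for the entire decomposition of $H^3(\I_g^1,\Q)$ recorded in \cite{Gaifullin}, apart from its single copy of $V_1$.
\end{remark}

\end{document}
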